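\documentclass[a4paper,12pt,twoside]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{geometry}

\title[A short proof of the approximation of $\ell^2$-multiplicities]
 {A short proof of the approximation theorem for $\ell^2$-multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\SC}[1]{\mathcal{SC}_{*}^D(#1)}
\newcommand{\CC}{C^{(2)}}
\providecommand{\bbN}{\mathbb{N}}
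\providecommand{\bbC}{\mathbb{C}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Kionke and Schr\"odl-Baumann that the
  $\ell^2$-multiplicities of a finite group $G$ converge along weakly convergent sequences of sofic
  random rooted simplicial $G$-complexes. The proof rests on one inequality for finite integer
  matrices and uses neither algebraic number theory nor spectral measures. It yields an explicit
  error term which is independent of the group and of the representation.
  In addition, we remove the soficity assumption from the reciprocity formula for induced complexes.
\end{abstract}

\maketitle

\section{Introduction}
L\"uck \cite{Lueck1994} proved that $\ell^2$-Betti numbers are limits of normalized Betti numbers in
towers of finite coverings. Elek \cite{Elek2010}, Bowen \cite{Bowen2015} and
Schr\"odl-Baumann \cite{Schroedl} carried this over to simplicial complexes of bounded degree which
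converge in the sense of Benjamini and Schramm \cite{BS}.
If a finite group $G$ acts on the complexes, then one can count each irreducible representation in the
homology separately. For this purpose Kionke and Schr\"odl-Baumann \cite{KS} introduced
\emph{random rooted simplicial $G$-complexes} and their \emph{$\ell^2$-multiplicities}, and they
proved an approximation theorem for these invariants.

Their proof attaches a modified Laplacian to every irreducible representation $\rho$ and shows that
the spectral measures of these operators converge weakly. To control the atom at zero it invokes
\cite[Lemma 2.20]{Kionke18}, which requires a lower bound for Fuglede-Kadison determinants.
The modified Laplacians have algebraic entries, so this bound is obtained from a splitting field of
$G$, its ring of integers and the Galois conjugates of $\rho$.
Here we show that one elementary estimate for the ordinary Laplacian can replace all of these steps.

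\subsection*{Statement of main results}
Throughout, $G$ is a finite group, $D \geq 1$ is an integer and all complexes have vertex degree at
most $D$. The multiplicity of $\rho \in \Irr(G)$ in the $n$-th $\ell^2$-homology of $\mu$ is denoted by
$m_n^{(2)}(\rho,\mu)$; see Definition~\ref{def:multiplicity}. Our aim is to prove the following result.

\begin{theorem}[{Kionke and Schr\"odl-Baumann \cite[Theorem 1.1]{KS}}]\label{thm:approximation}
  Suppose that the sofic random rooted simplicial $G$-complexes $\mu_1,\mu_2,\dots$ converge weakly
  to $\mu_\infty$. Then, for all $n \in \bbN_0$ and $\rho \in \Irr(G)$,
  \[ \lim_{k\to \infty} m_n^{(2)}(\rho,\mu_k) = m_n^{(2)}(\rho, \mu_\infty). \]
\end{theorem}

We show that, on sofic measures, the multiplicity is a \emph{uniform} limit of continuous functions.
Let $\Delta$ be the Laplacian on $n$-chains, let $b = (2n+3)D$ and put $T = \id - \Delta/b$.
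Write $\chi_\rho$ for the character of $\rho$, $P_\rho$ for the $\rho$-isotypic projection and
$\tr_\mu$ for the expected trace per vertex. The number $\tr_\mu(P_\rho T^r)$ can be read off from
the distribution of the ball of radius $r+1$ around the root.

\begin{theorem}\label{thm:uniform}
  Let $\mu$ be a sofic random rooted simplicial $G$-complex. For all $n \in \bbN_0$,
  $\rho \in \Irr(G)$ and all integers $r \geq 1$,
  \begin{equation}\label{eq:uniform}
    0 \;\leq\; \tr_\mu(P_\rho T^r) - \chi_\rho(1)\, m_n^{(2)}(\rho,\mu)
    \;\leq\; \epsilon_r := \frac{D^n \log b}{\log (r+1)}.
  \end{equation}
\end{theorem}

The reason why no number theory is needed is positivity. The difference between $T^r$ and the
projection onto $\ker \Delta$ is a positive operator, and inserting the projection $P_\rho$ can only
decrease its trace. Thus the entries of $P_\rho$ are irrelevant, and it suffices to bound the error
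for the integer matrix $\Delta$. This bound comes from the power series of the logarithm. Both steps
are contained in Lemma~\ref{lem:matrix}; in particular, the nonequivariant approximation theorem is
not assumed.

Two supplements, which are not needed for the theorems above, conclude the note.
It is enough that the measures are sofic after forgetting the action
(Remark~\ref{rem:underlying}), and the reciprocity formula of \cite{KS} holds without soficity
(Proposition~\ref{prop:reciprocity}).

The ingredients have precedents in the theory of $L^2$-invariants of groups. The one arithmetic fact
we use, that the nonzero eigenvalues of an integer matrix have an integer product, is the key
observation of L\"uck \cite{Lueck1994}. The traces of the powers $T^r$ form the \emph{characteristic
sequence} of \cite[Definition 3.171 and Theorem 3.172]{LueckBook}, where the logarithmic series is
used to relate them to the determinant. Effective approximations of kernel dimensions by such traces
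appear in \cite[Proposition 18]{Grabowski} (attributed there to Thom) and in \cite{LoehUschold};
monotone approximation on a space of traces is used in \cite[Section 4]{BalciSkandalis}.
Closest to our treatment of $P_\rho$ is the work of L\"uck and Schick on $L^2$-signatures
\cite[Section 1]{LueckSchick}. They replace the harmonic projection by a polynomial in the Laplacian
inside traces which involve further bounded operators; compare also \cite{Knebusch}.
Our contribution is to combine these ideas into a single inequality from which
Theorem~\ref{thm:approximation} follows directly.

\section{Random rooted $G$-complexes and their multiplicities}\label{sec:definitions}
This section recalls the definitions of \cite{KS}. No result of that paper enters the proofs of
Theorems~\ref{thm:approximation} and~\ref{thm:uniform}.

\subsection{Rooted complexes}
A \emph{rooted simplicial $G$-complex} $(K,o)$ is a simplicial complex $K$ on which $G$ acts, together
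with an orbit $o$ in the vertex set $K^{(0)}$ which meets all connected components. The vertices at
distance at most $r$ from $o$ span a $G$-invariant full subcomplex $B_r(K,o)$.
The classes $[K,o]$ under equivariant root preserving isomorphisms form a space $\SC{G}$, in which a
basic open set is given by prescribing the class of $(B_r(K,o),o)$ for some $r$.

A \emph{random rooted simplicial $G$-complex} is a Borel probability measure on $\SC{G}$ which is
unimodular in the sense of \cite[Definition 2.1]{KS}; this condition will play no role.
The \emph{law} of a nonempty finite simplicial $G$-complex $L$ is
\[ \mu_L^G = \frac{1}{|L^{(0)}|} \sum_{x \in L^{(0)}} \delta_{[L_x,Gx]}, \]
where $L_x$ is the union of the components of $L$ which meet $Gx$.
Weak limits of sequences of such laws are called \emph{sofic}.

\subsection{Homology and multiplicities}
Fix $n \in \bbN_0$. After choosing orientations, the set $K(n)$ of $n$-simplices is an orthonormal basis
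of the Hilbert space $\CC_n(K)$ of square-summable complex $n$-chains, and $G$ acts by signed
permutations of this basis. The matrix of the boundary operator $\partial_n$ has entries $0,\pm 1$, with
at most $n+1$ nonzero entries in a column and at most $D$ in a row. So
$\|\partial_n\|^2 \leq (n+1)D$ by the Cauchy-Schwarz inequality. The Laplacian
\[ \Delta_K = \partial_n^*\partial_n + \partial_{n+1}\partial_{n+1}^* \]
has integer entries, commutes with $G$ and satisfies $0 \leq \Delta_K \leq b \id$ for $b = (2n+3)D$.
Hence $T_K = \id - \Delta_K/b$ satisfies $0 \leq T_K \leq \id$.

Let $\Pi_K$ be the orthogonal projection onto the $\ell^2$-homology $\ker \Delta_K$.
For $\rho \in \Irr(G)$ the element
\[ P_\rho = \frac{\chi_\rho(1)}{|G|}\sum_{g\in G}\overline{\chi_\rho(g)}\, g \]
acts on unitary representations as the orthogonal projection onto the $\rho$-isotypic part
\cite[\S 2.6]{Serre}. Thus $P_\rho \Pi_K$ projects onto the $\rho$-isotypic part of $\ker \Delta_K$.

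For a bounded operator $A$ on $\CC_n(K)$ which commutes with $G$, we pick $x \in o$ and put
\[ \tau_{K,o}(A) = \frac{1}{n+1} \sum_{\substack{s \in K(n)\\ x \in s}} \langle As, s\rangle . \]
This depends neither on $x$ nor on the orientations. A vertex lies in at most $D^n$ simplices of
dimension $n$, so $|\tau_{K,o}(A)| \leq D^n \|A\|$. For a family $A = (A_K)_K$ such as
$P_\rho T^r$ or $P_\rho \Pi$, the number $\tau_{K,o}(A_K)$ depends only on $[K,o]$, and we write
\[ \tr_\mu(A) = \int_{\SC{G}} \tau_{K,o}(A_K) \, d\mu([K,o]). \]
The measurability of these integrands is part of Lemma~\ref{lem:local} below.

\begin{definition}\label{def:multiplicity}
  The \emph{$n$-th $\ell^2$-multiplicity} of $\rho$ with respect to a probability measure $\mu$ on
  $\SC{G}$ is
  \[ m_n^{(2)}(\rho,\mu) = \frac{\tr_\mu(P_\rho \Pi)}{\chi_\rho(1)}. \]
\end{definition}

This is \cite[Definition 4.5]{KS} written out. There the homology of $\mu$ is the kernel of the
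Laplacian on the direct integral of the spaces $\CC_n(K)$. The Laplacian and $G$ act fibrewise, so the
projection onto the $\rho$-isotypic part of this kernel is the field $(P_\rho\Pi_K)_K$. The trace which
defines the von Neumann dimension in \cite[Definition 4.3]{KS} is $\tr_\mu$, except that it is
written as an average over the vertices $x \in o$, all of which give the same value.

\begin{example}\label{ex:finite}
  Let $L$ be a finite simplicial $G$-complex. The operator $P_\rho T_L^r$ restricts to
  $P_\rho T_{L_x}^r$ on the chains of $L_x$, and an $n$-simplex has $n+1$ vertices. Therefore
  \[ \tr_{\mu_L^G}(P_\rho T^r)
    = \frac{1}{|L^{(0)}|} \sum_{x \in L^{(0)}} \sum_{\substack{s \in L(n)\\ x \in s}}
      \frac{\langle P_\rho T_L^r s, s\rangle}{n+1}
    = \frac{\Tr(P_\rho T_L^r)}{|L^{(0)}|}, \]
  where $\Tr$ is the ordinary trace of a matrix of size $|L(n)| \leq D^n |L^{(0)}|$.
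\end{example}

\section{Approximation of the multiplicities}\label{sec:approximation}

\begin{lemma}\label{lem:local}
  The functions $[K,o] \mapsto \tau_{K,o}(P_\rho T_K^r)$ are continuous and bounded by $D^n$, and they
  converge pointwise to $\tau_{K,o}(P_\rho \Pi_K)$ as $r \to \infty$.
  Consequently, $\tr_\mu(P_\rho T^r)$ is weakly continuous in $\mu$ and tends to
  $\chi_\rho(1)\, m_n^{(2)}(\rho,\mu)$ as $r \to \infty$.
\end{lemma}
\begin{proof}
  A simplex which meets $o$ lies in $B_1(K,o)$. The Laplacian of a chain in $B_j(K,o)$ is supported in,
  and can be computed within, $B_{j+1}(K,o)$. As the balls are $G$-invariant,
  $\tau_{K,o}(P_\rho T_K^r)$ depends only on the class of $(B_{r+1}(K,o),o)$ and so is continuous.
  The bound holds since $\|P_\rho T_K^r\| \leq 1$.

  The powers $T_K^r$ form a decreasing sequence of positive operators, so they converge strongly to a
  self-adjoint operator $Q$. Since $T_KQ = Q$, the image of $Q$ lies in $\ker \Delta_K$, and on this
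  space $Q$ is the identity. Hence $Q = \Pi_K$. This gives the pointwise convergence, and the integrals
  converge by dominated convergence.
\end{proof}

The next lemma makes the convergence uniform. Note that the projection $P$ is arbitrary.

\begin{lemma}\label{lem:matrix}
  Let $A$ be a symmetric integer $N \times N$ matrix with eigenvalues in $[0,b]$, where $b \geq 1$, and
  let $S = \id - A/b$. For every orthogonal projection $P$ on $\bbC^N$ and all integers
  $q \geq r \geq 1$,
  \[ 0 \leq \Tr(PS^r) - \Tr(PS^q) \leq \frac{N \log b}{\log(r+1)}. \]
\end{lemma}
\begin{proof}
  Let $\lambda_1,\dots,\lambda_p$ be the nonzero eigenvalues of $A$, listed with multiplicity, and let
  $v_1,\dots,v_p$ be corresponding orthonormal eigenvectors. Put $t_i = 1 - \lambda_i/b \in [0,1)$.
  Since $S^r - S^q$ vanishes on $\ker A$,
  \[ \Tr(PS^r) - \Tr(PS^q) = \sum_{i=1}^p (t_i^r - t_i^q)\, \|Pv_i\|^2, \]
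  and this lies between $0$ and $\sum_i t_i^r$. For every $i$ we have
  \[ t_i^r \log(r+1) \;\leq\; t_i^r \sum_{j=1}^r \frac{1}{j}
    \;\leq\; \sum_{j=1}^\infty \frac{t_i^j}{j} \;=\; -\log(1-t_i) \;=\; \log b - \log \lambda_i. \]
  The positive number $\lambda_1 \cdots \lambda_p$ is, up to sign, a coefficient of the characteristic
  polynomial of $A$. So it is an integer, and $\sum_i \log \lambda_i \geq 0$. Summation over $i$ gives
  $\log(r+1) \sum_i t_i^r \leq p \log b \leq N \log b$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:approximation} and~\ref{thm:uniform}]
  Let $\mathcal{M}$ be the set of probability measures $\mu$ on $\SC{G}$ such that
  \[ 0 \leq \tr_\mu(P_\rho T^r) - \tr_\mu(P_\rho T^q) \leq \epsilon_r
    \qquad \text{for all } q \geq r \geq 1. \]
  By Example~\ref{ex:finite} and Lemma~\ref{lem:matrix}, applied to $A = \Delta_L$ and $P = P_\rho$, it
  contains the law of every finite $G$-complex $L$. By Lemma~\ref{lem:local} it is weakly closed.
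  Hence it contains all sofic measures and their weak limits. Letting $q \to \infty$, we obtain
  \eqref{eq:uniform} for all $\mu \in \mathcal{M}$, which proves Theorem~\ref{thm:uniform}.

  As $\epsilon_r \to 0$, the function $m_n^{(2)}(\rho,\cdot)$ is a uniform limit of weakly continuous
  functions on $\mathcal{M}$. It is therefore weakly continuous on $\mathcal{M}$, and
  Theorem~\ref{thm:approximation} follows.
\end{proof}

\begin{remark}\label{rem:underlying}
  It is not necessary that the action can be approximated by finite ones. Send $[K,o]$ to the connected
  component of a vertex $x \in o$, rooted at $x$. This is a well-defined continuous map
  $\SC{G} \to \SC{\{1\}}$; let $\bar\mu$ be the push-forward of $\mu$. The projection $P_\rho$ commutes
  with the positive operator $T_K^r - \Pi_K$, which acts on each component separately. Thus
  \[ 0 \leq \tr_\mu\bigl(P_\rho(T^r - \Pi)\bigr) \leq \tr_\mu(T^r - \Pi) = \tr_{\bar\mu}(T^r - \Pi). \]
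  If $\bar\mu$ is a weak limit of sofic measures, then the right hand side is at most $\epsilon_r$, by the
  above proof for the trivial group. So Theorem~\ref{thm:uniform} only requires $\bar\mu$ to be sofic, and
  Theorem~\ref{thm:approximation} only requires the $\bar\mu_k$ to be sofic.
\end{remark}

\section{Multiplicities of induced complexes}\label{sec:induction}
Let $H \leq G$ and let $(K,o)$ be a rooted simplicial $H$-complex. The induced $G$-complex
$G \times_H K$ is the disjoint union of the translates $gK$ for $gH \in G/H$, and we root it at $Go$.
The push-forward of measures along the continuous map $[K,o] \mapsto [G\times_H K, Go]$ is denoted by
$\ind_H^G$. For $\theta \in \Irr(H)$ let $m(\theta,\rho_{|H})$ be the multiplicity of $\theta$ in the
restriction of $\rho$.

For sofic $\mu$ the following formula is deduced from the approximation theorem in
\cite[Theorem 4.10]{KS}, and the general case is suggested in \cite[Remark 4.11]{KS}. The case
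$H = \{1\}$ contains \cite[Theorem 1.2]{KS}. In fact, the formula already holds for the integrands.

\begin{proposition}\label{prop:reciprocity}
  For every random rooted simplicial $H$-complex $\mu$, every $\rho \in \Irr(G)$ and every
  $n \in \bbN_0$,
  \[ m^{(2)}_n(\rho,\ind_H^G(\mu))
    = \frac{|H|}{|G|} \sum_{\theta\in \Irr(H)} m(\theta,\rho_{|H})\; m_n^{(2)}(\theta, \mu). \]
\end{proposition}
\begin{proof}
  Let $W = G \times_H K$ and $s \in K(n)$. Then $\Pi_W s = \Pi_K s$ is supported in $K$, so
  $\langle g\Pi_W s, s\rangle = 0$ for $g \notin H$. On $H$ we have
  $\chi_\rho = \sum_\theta m(\theta,\rho_{|H}) \chi_\theta$, and hence
  \begin{align*}
    \frac{\langle P_\rho \Pi_W s, s\rangle}{\chi_\rho(1)}
    &= \frac{1}{|G|} \sum_{h \in H} \overline{\chi_\rho(h)}\, \langle h\Pi_K s, s\rangle \\
    &= \frac{|H|}{|G|} \sum_{\theta \in \Irr(H)} m(\theta,\rho_{|H})\,
      \frac{\langle P_\theta \Pi_K s, s\rangle}{\chi_\theta(1)}.
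  \end{align*}
  Now sum over all $s$ containing a given vertex $x \in o$, divide by $n+1$ and integrate with respect
  to $\mu$.
\end{proof}

\end{document}
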